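\documentclass[12pt,reqno]{amsart}
\usepackage{amsthm,amssymb,amsmath}
\usepackage{fullpage}
\usepackage{hyperref}

\providecommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cG}{\mathcal{G}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Epi}{Epi}
\DeclareMathOperator{\Fit}{Fit}

\swapnumbers
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}
\title[]{Word measures of finite groups and systems of few equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the probability distributions of word maps do not determine a finite
group up to isomorphism. Cocke and Ho had shown that they determine every abelian
group. More generally, for each prime $p$ and each $r \geq 1$ we construct two
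non-isomorphic groups of order $p^{6r+9}$ in which every system of $r$ word equations,
in any number of unknowns, has the same number of solutions.
\par
In the other direction, we find exactly what these numbers record about a group.
They determine every group that has a faithful representation with $r$ irreducible
constituents. It follows that the number of equations needed to separate the groups
of order at most $n$ lies between $(\log_2 n - 9)/6$ and $\log_2 n$.
\end{abstract}
\maketitle

\section{Introduction}
\label{section-introduction}

Many invariants of a finite group are obtained by counting solutions of equations.
The equations $x^m = 1$ give the number of elements of each order, and the equations
$[x_1,y_1] \dotsm [x_m,y_m] = 1$ give the character degrees.
Any word $w$ in the free group $F_k$ defines a map $G^k \to G$, and hence a
probability measure
\begin{equation*}
P_{G,w}(g) = \abs{G}^{-k} \, \abs{ \lbrace x \in G^k \colon w(x) = g \rbrace }
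\end{equation*}
on a finite group $G$, called a {\it word measure}.
In this article we settle the question whether the word measures, taken all
together, determine $G$.
\par
The word measures are known to carry a good deal of structure.
By work of Ab\'ert \cite{Ab} and of Nikolov and Segal \cite{NS}, the group $G$ is solvable
if and only if the numbers $P_{G,w}(1)$ are bounded away from zero.
Cocke and Ho \cite{CH} took up the problem of recovering a group from these distributions.
They proved that the distributions detect nilpotency and determine abelian groups
up to isomorphism, and they left the general case open.
If arbitrary systems of equations are allowed, nothing is lost. Indeed, the solutions of
$w_1 = \dotsb = w_r = 1$ are the homomorphisms from
$\Gamma = \langle x_1, \dotsc, x_k \mid w_1, \dotsc, w_r \rangle$ to $G$, and by a
theorem of Lov\'asz \cite{Lo} the numbers $\abs{\Hom(\Gamma, G)}$, for finite $\Gamma$,
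determine $G$. So the problem is the first case of a quantitative one: how many
relators does Lov\'asz's theorem need?
\par
Say that two finite groups $G_0$ and $G_1$ {\it have the same word measures} if there is a
single bijection $f \colon G_0 \to G_1$ such that $P_{G_0,w}(g) = P_{G_1,w}(f(g))$ for
all words $w$ and all $g \in G_0$. For $r \geq 1$, say that they are {\it $r$-equivalent} if
$\abs{\Hom(\Gamma, G_0)} = \abs{\Hom(\Gamma, G_1)}$ for every group $\Gamma$ that has a finite
presentation with at most $r$ relators. No bound is placed on the number of generators or on
the length of the relators. Groups with the same word measures are $1$-equivalent, and
$1$-equivalent groups have the same order. Our main result is the following.

\begin{theorem}
Let $r \geq 1$.
\par
(a) For every prime $p$ there are two non-isomorphic groups of order $p^{6r+9}$ that have
the same word measures and are $r$-equivalent.
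\par
(b) Suppose a finite group $G_0$ has a faithful complex representation with at most $r$
irreducible constituents. Then every finite group that is $r$-equivalent to $G_0$ is
isomorphic to $G_0$.
\label{t-main}
\end{theorem}

\begin{corollary}
For $n \geq 2$, let $\rho(n)$ be the least $r \geq 1$ such that any two $r$-equivalent groups of order
at most $n$ are isomorphic. Then
\begin{equation*}
(\log_2 n - 9)/6 < \rho(n) \leq \log_2 n .
\end{equation*}
\label{c-threshold}
\end{corollary}

This gives the order of growth of $\rho(n)$. We do not know the best constant.
\par
Here is an outline of the argument and of the sections.
Suppose $Z$ is a central subgroup of $G$. Fourier inversion on $Z$ writes the number
of solutions of $r$ equations as a combination of character sums, each of which involves only
$r$ characters of $Z$. Each sum therefore sees only a quotient of $G$ in which $Z$ has
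been cut down to rank at most $r$. This is explained in section \ref{section-Gauss}.
To exploit it we need two different groups for which all these quotients agree.
In section \ref{section-bilinear} we reduce this to finding a non-split extension of bilinear maps
that splits on every subspace of dimension $r$. We build one, of dimension linear in $r$,
from the equation
\begin{equation*}
s(ta) - t s(a) = a ,
\end{equation*}
where $t$ generates a finite field $K$ and $s$ is an unknown additive map on $K$.
This equation can be satisfied for all $a$ in any given proper subspace of $K$, but not for
all $a \in K$.
\par
Theorem \ref{t-main}(a) is proved in section \ref{section-not-determined}. There we also
show that, for odd $p$, a single $1$-equivalence class can contain $p^{2n^3/27 - O(n^2)}$ groups
of order $p^n$. The leading term in this exponent is the same as for the number of all groups
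of order $p^n$ (see \cite{Hi}, \cite{Si}).
In section \ref{section-determined} we expand the number of solutions in characters of the free
group. This gives a necessary and sufficient condition for $r$-equivalence
(theorem \ref{t-criterion}), from which theorem \ref{t-main}(b) follows. It also shows that the word
measures determine the quotient of any finite group by its Fitting subgroup.
These positive results use the knowledge of which word gives which measure, whereas the results of
\cite{CH} quoted above use only the set of distributions. Our negative results apply to both versions of the problem.
\par
The groups in theorem \ref{t-main}(a) are nilpotent, and one might hope that the failure is caused by the
Frattini subgroup. In section \ref{section-Frattini} we show that it persists, for every $r$, among
metabelian groups with trivial Frattini subgroup. We end with two Frobenius groups of order $6655$
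that have the same word measures.
\par
Several earlier constructions are close to ours in spirit:
\begin{itemize}
\item Dade \cite{Da} found non-isomorphic $p$-groups with the same character table and power maps.
\item Wilson \cite{Wi2} proved that the number of generators needed to separate groups by their
subgroup profiles grows logarithmically with the order. Corollary \ref{c-threshold} is a counterpart
for relators.
\item I\~niguez and Sangroniz \cite{IS} studied the measure of a single word on a $p$-group of class two
by means of normal forms and characters. The case $r = 1$ of section \ref{section-Gauss} is close to
their calculations.
\end{itemize}

\section{Bilinear maps and groups of class two}
\label{section-bilinear}

All vector spaces in this section are finite dimensional over $\FF_p$.
\par\medskip
{\bf Definition.} Let $\cA$ be a vector space. An {\it $\cA$-module} $E = (U,W)$ is a pair of
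vector spaces with a bilinear map $\cA \times U \to W$, written $(\alpha, u) \mapsto \alpha u$.
A morphism $(U,W) \to (U',W')$ is a pair of linear maps $f_1 \colon U \to U'$ and $f_2 \colon W \to W'$
with $f_2(\alpha u) = \alpha f_1(u)$. These are the representations of a Kronecker quiver, so they form an
abelian category. We say $E$ is {\it faithful} if $\alpha U = 0$ implies $\alpha = 0$.
The dual of $E$ is $E^{\vee} = (W^*, U^*)$, where $\alpha$ acts by its transpose.
For a subspace $\cB \subseteq \cA$, we write $E \vert_{\cB}$ for the $\cB$-module obtained by restriction.
\par\medskip
We shall use the following standard inequality.

\begin{lemma}
If $0 \to P \to D \to R \to 0$ is a non-split exact sequence of $\cA$-modules, then
$\dim \End(D) < \dim \End(P \oplus R)$.
\label{l-end}
\end{lemma}
\begin{proof}
Write $h(X,Y) = \dim \Hom(X,Y)$. Left exactness gives
\begin{equation*}
h(D,D) \leq h(P,D) + h(R,D) \text{\; and \;} h(P,D) \leq h(P,P) + h(P,R).
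\end{equation*}
The identity of $R$ is not in the image of $\Hom(R,D) \to \Hom(R,R)$, so
$h(R,D) < h(R,P) + h(R,R)$. The three inequalities together give the lemma.
\end{proof}

{\bf Definition.} Let $E = (U,W)$ be an $\cA$-module. For $u \in U$ and $\xi \in W^*$, let
$\langle u, \xi \rangle \in \cA^*$ be the functional $\alpha \mapsto \xi(\alpha u)$.
Let $G(E)$ be the set $U \times W^* \times \cA^*$ with the product
\begin{equation*}
(u, \xi, z)(u', \xi', z') = (u + u', \; \xi + \xi', \; z + z' + \langle u, \xi' \rangle).
\end{equation*}
This is a $p$-group. We identify $\cA^*$ with the central subgroup $0 \times 0 \times \cA^*$.
The quotient by this subgroup is elementary abelian.

\begin{lemma}
(a) Let $E_0$ and $E_1$ be $\cA$-modules and let $\cB \subseteq \cA$ be a subspace with annihilator
$\cB^{\perp} \subseteq \cA^*$. If $E_0 \vert_{\cB} \simeq E_1 \vert_{\cB}$, then there is an isomorphism
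$G(E_0)/\cB^{\perp} \to G(E_1)/\cB^{\perp}$ that is the identity on $\cA^*/\cB^{\perp}$.
\par
(b) Let $0 \to M \to E \to N \to 0$ be a non-split exact sequence of $\cA$-modules with $N$ faithful. Then
$G(E)$ is not isomorphic to $G(M \oplus N)$.
\label{l-groups}
\end{lemma}
\begin{proof}
(a) One has $G(E_j)/\cB^{\perp} = G(E_j \vert_{\cB})$. If $(f_1, f_2)$ is an isomorphism of $\cB$-modules, then
$(u, \xi, z) \mapsto (f_1(u), \xi \circ f_2^{-1}, z)$ is the required isomorphism.
\par
(b) We compare the algebras of adjoints of the two commutator maps (see \cite{Wi1} for this invariant).
Write $E = (U,W)$, $G = G(E)$ and $V = U \oplus W^*$. The commutator induces the bilinear map
\begin{equation*}
b \colon V \times V \to \cA^*, \qquad b((u,\xi),(u',\xi')) = \langle u, \xi' \rangle - \langle u', \xi \rangle .
\end{equation*}
Since $N$ is faithful, so is $E$, and the values of $b$ span $\cA^*$. Hence $[G,G] = \cA^*$ and $V = G/[G,G]$.
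So the dimension of the space
\begin{equation}
\lbrace (f,g) \in \End(V) \times \End(V) \colon b(fx, y) = b(x, gy) \text{ for all } x, y \in V \rbrace
\label{e-adjoints}
\end{equation}
depends only on the isomorphism class of $G$.
\par
Make $(V, V^*)$ into an $\cA$-module by letting $\alpha x$ be the functional $y \mapsto b(x,y)(\alpha)$.
The pair $(f,g)$ lies in \eqref{e-adjoints} exactly when $(f, g^*)$ is an endomorphism of this module.
Under the identification $V^* = U^* \oplus W$, the element $\alpha$ sends $u$ to $\alpha u \in W$ and sends
$\xi$ to $-\xi \circ \alpha \in U^*$. So $(V,V^*) \simeq E \oplus E^{\vee}$, and the space
\eqref{e-adjoints} has dimension $\dim \End(E \oplus E^{\vee})$.
In the same way, the corresponding space for $G(M \oplus N)$ has dimension
$\dim \End(M \oplus N \oplus M^{\vee} \oplus N^{\vee})$.
The direct sum of the given sequence and its dual is an exact sequence
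\begin{equation*}
0 \to M \oplus N^{\vee} \to E \oplus E^{\vee} \to N \oplus M^{\vee} \to 0 .
\end{equation*}
It does not split, because one of its summands does not. By lemma \ref{l-end} the two dimensions differ.
\end{proof}

For the rest of the section, let $K$ be the field with $p^d$ elements, where $d \geq 2$, and fix $t \in K$ such that
$K = \FF_p(t)$.

\begin{lemma}
Let $A$ be an $\FF_p$-subspace of $K$. There is an $\FF_p$-linear map $s \colon K \to K$ such that
\begin{equation}
s(ta) - t s(a) = a \text{\; for all \;} a \in A
\label{e-key}
\end{equation}
if and only if $A \neq K$.
\label{l-field}
\end{lemma}
\begin{proof}
We use two facts on linearized polynomials (see \cite{LN}, chapter 3, section 4).
First, the $\FF_p$-linear maps on $K$ are the maps $s(x) = \sum_{j=0}^{d-1} s_j x^{p^j}$ with $s_j \in K$.
For such a map
\begin{equation}
s(ta) - t s(a) = \sum_{j=1}^{d-1} s_j (t^{p^j} - t) a^{p^j} ,
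\label{e-commutator}
\end{equation}
and $t^{p^j} \neq t$ for $1 \leq j \leq d-1$.
If \eqref{e-key} held with $A = K$, then the polynomial $X - \sum_{j \geq 1} s_j (t^{p^j} - t) X^{p^j}$ would have
$p^d$ roots. This is impossible, since it is non-zero and has degree at most $p^{d-1}$.
\par
Second, if $A \neq K$, then $\prod_{a \in A} (X - a) = \sum_{j=0}^{d-1} c_j X^{p^j}$ for some $c_j \in K$.
Here $c_0 \neq 0$, because $0$ is a simple root. Put $s_0 = 0$ and $s_j = -c_j c_0^{-1} (t^{p^j} - t)^{-1}$ for
$j \geq 1$. Then the right hand side of \eqref{e-commutator} equals $a$ for all $a \in A$.
\end{proof}

Now let
\begin{equation*}
\cA = \FF_p \oplus \FF_p \oplus K, \qquad U = \FF_p \oplus K \oplus K, \qquad W = K \oplus K \oplus K .
\end{equation*}
For $c \in \lbrace 0, 1 \rbrace$, define an $\cA$-module $E_c = (U,W)$ by
\begin{equation}
(b_1, b_2, a) \cdot (e, x, y) = \bigl( b_1 x + e t a, \;\; b_2 x - e a, \;\; (b_1 + b_2 t) y + c e a \bigr).
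\label{e-module}
\end{equation}

\begin{lemma}
(a) If $\cB \subseteq \cA$ and $\dim \cB < d$, then $E_0 \vert_{\cB} \simeq E_1 \vert_{\cB}$.
\par
(b) The groups $G(E_0)$ and $G(E_1)$ have order $p^{6d+3}$ and are not isomorphic.
\label{l-pair}
\end{lemma}
\begin{proof}
The last coordinates of $U$ and $W$ form a submodule $M$ of $E_c$. Let $N$ be the quotient.
Neither $M$ nor $N$ depends on $c$, and $E_0 = M \oplus N$.
In $N$, the element $(b_1,b_2,a)$ sends $(0,1)$ to $(b_1,b_2)$ and sends $(1,0)$ to $(ta,-a)$. So $N$ is faithful.
\par
Let $A$ be a subspace of $K$. A splitting of $0 \to M \to E_1 \to N \to 0$ over
$\FF_p \oplus \FF_p \oplus A$ is a pair of linear maps $\sigma_1 \colon \FF_p \oplus K \to K$ and
$\sigma_2 \colon K \oplus K \to K$ such that
\begin{equation}
\sigma_2( b_1 x + eta, \; b_2 x - ea) = (b_1 + b_2 t) \sigma_1(e,x) + ea
\label{e-splitting}
\end{equation}
for all $b_1, b_2, e \in \FF_p$, $x \in K$ and $a \in A$.
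If $s$ satisfies \eqref{e-key}, then
\begin{equation*}
\sigma_1(e,x) = s(x), \qquad \sigma_2(x_1,x_2) = s(x_1) + t s(x_2)
\end{equation*}
is a splitting. Conversely, given a splitting, put $s(x) = \sigma_1(0,x)$. Taking $e = 0$ in \eqref{e-splitting} gives
$\sigma_2(x_1,x_2) = s(x_1) + t s(x_2)$. Taking $e = 1$ and $b_1 = b_2 = 0$ then gives \eqref{e-key}.
So by lemma \ref{l-field}, the sequence splits over $\FF_p \oplus \FF_p \oplus A$ if and only if $A \neq K$.
\par
A subspace $\cB$ of dimension less than $d$ lies in $\FF_p \oplus \FF_p \oplus A$ for some $A \neq K$.
This proves (a). The case $A = K$ and lemma \ref{l-groups}(b) show that the two groups are not isomorphic. Their order
is $p^{(2d+1) + 3d + (d+2)}$.
\end{proof}

\section{Gauss sums attached to a system of words}
\label{section-Gauss}

{\bf Definition.} Let $Z$ be a central subgroup of a finite group $G$.
Let $w = (w_1, \dotsc, w_r)$ be a tuple of words in $F_k$ and let $\lambda = (\lambda_1, \dotsc, \lambda_r)$ be a tuple of
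linear characters of $Z$. Extend each $\lambda_i$ to a function on $G$ that vanishes outside $Z$, and put
\begin{equation*}
\cG(G, w, \lambda) = \abs{G}^{-k} \sum_{x \in G^k} \lambda_1(w_1(x)) \dotsm \lambda_r(w_r(x)) .
\end{equation*}
If $G/Z$ is abelian and the $w_i$ are products of commutators, this is the Gauss sum of a quadratic
form on $(G/Z)^k$. We shall only need to compare these sums, and not to evaluate them.
\par
For $z_1, \dotsc, z_r \in Z$, orthogonality of characters gives
\begin{equation}
\abs{G}^{-k} \, \abs{ \lbrace x \in G^k \colon w_i(x) = z_i \text{ for all } i \rbrace }
= \abs{Z}^{-r} \sum_{\lambda} \overline{\lambda_1(z_1) \dotsm \lambda_r(z_r)} \; \cG(G, w, \lambda) .
\label{e-inversion}
\end{equation}

\begin{lemma}
Let $G$ be a finite $p$-group. If the exponent sum of some variable in a word $w$ is prime to $p$, then
$P_{G,w}$ is uniform.
\label{l-uniform}
\end{lemma}
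\begin{proof}
We argue by induction on $\abs{G}$, the trivial group being clear. Let $C$ be a central subgroup of order $p$.
Suppose the variable $x_j$ has exponent sum $m$ prime to $p$. Multiplying $x_j$ by $c \in C$ multiplies $w(x)$
by $c^m$. So $P_{G,w}$ is constant on each coset of $C$. Its image on $G/C$ is $P_{G/C,w}$, which is uniform
by induction.
\end{proof}

\begin{lemma}
Let $G_0$ and $G_1$ be finite groups with a common central subgroup $Z$, and let $r \geq 1$.
Suppose that for any linear characters $\lambda_1, \dotsc, \lambda_r$ of $Z$, with
$Z_{\lambda} = \bigcap_i \ker \lambda_i$, there is an isomorphism $G_0/Z_{\lambda} \to G_1/Z_{\lambda}$ that is the
identity on $Z/Z_{\lambda}$.
\par
(a) The groups $G_0$ and $G_1$ are $r$-equivalent.
\par
(b) If they are $p$-groups and both $G_0/Z$ and $G_1/Z$ are elementary abelian, then they have the same word measures.
\label{l-local}
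\end{lemma}
\begin{proof}
The hypothesis implies $\abs{G_0} = \abs{G_1}$. The summand in $\cG(G_j, w, \lambda)$ depends only on the image of $x$ in
$(G_j/Z_{\lambda})^k$. Hence
\begin{equation*}
\cG(G_0, w, \lambda) = \cG(G_0/Z_{\lambda}, w, \lambda) = \cG(G_1/Z_{\lambda}, w, \lambda) = \cG(G_1, w, \lambda).
\end{equation*}
So the left hand side of \eqref{e-inversion} is the same for the two groups. Taking all $z_i = 1$ gives (a).
\par
For (b), let $f \colon G_0 \to G_1$ be any bijection that is the identity on $Z$, and let $w$ be a word.
If some exponent sum of $w$ is prime to $p$, then both measures are uniform by lemma \ref{l-uniform}.
Otherwise both measures are supported on $Z$. They agree there by \eqref{e-inversion}, applied to
the tuple $(w, 1, \dotsc, 1)$.
\end{proof}

\section{Finite groups are not determined by their word measures}
\label{section-not-determined}

The first half of the main theorem now follows by combining the previous two sections.

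\begin{proof}[Proof of theorem \ref{t-main}(a)]
Take $d = r + 1$ in \eqref{e-module}. Let $G_j = G(E_j)$ and $Z = \cA^*$.
By lemma \ref{l-pair}(b), these are non-isomorphic groups of order $p^{6r+9}$.
Each character of $Z$ has the form $z \mapsto \exp(2 \pi i z(\alpha)/p)$ for some $\alpha \in \cA$.
So for any $r$ characters we have $Z_{\lambda} = \cB^{\perp}$, where $\cB \subseteq \cA$ has dimension at most $r < d$.
Lemmas \ref{l-pair}(a) and \ref{l-groups}(a) show that the hypothesis of lemma \ref{l-local} holds, and
both parts of that lemma apply.
\end{proof}

For a single equation, the failure occurs on a very large scale.

\begin{theorem}
Let $p$ be an odd prime. The implied constants below are absolute.
\par
(a) There are $p^{n^3/54 - O(n^2)}$ pairwise non-isomorphic groups of order $p^n$ with the same word measures.
\par
(b) There are $p^{2n^3/27 - O(n^2)}$ pairwise non-isomorphic groups of order $p^n$ that are $1$-equivalent.
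\label{t-many}
\end{theorem}
\begin{proof}
We may assume $n \geq 3$. Let $d = \lfloor n/3 \rfloor$ and $m = n - d$. Let $V$ and $Z$ be $\FF_p$-spaces of dimensions $m$ and $d$.
For an alternating bilinear map $B \colon V \times V \to Z$, let $G_B$ be the set $V \times Z$ with the product
\begin{equation*}
(v,z)(v',z') = (v + v', \; z + z' + \tfrac{1}{2} B(v,v')).
\end{equation*}
Fix bases of $V$ and $Z$. Given an isomorphism from $G_B$ to a group $G$, one can recover $B$ from the images in $G$
of these $n$ basis elements. So at most $p^{n^2}$ maps $B$ give any one isomorphism class.
\par
Identify the characters of $Z$ with the linear functionals on $Z$. For $\lambda \neq 0$, the map
$(v,z) \mapsto (v, \lambda(z))$ identifies $G_B/\ker \lambda$ with the group $G_{\lambda B}$ on $V \times \FF_p$.
Alternating forms on $V$ of the same rank are isometric. So the rank of $\lambda B$ determines
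$G_{\lambda B}$ up to an isomorphism that is the identity on $\FF_p$.
\par
(a) Take $Z = K = \FF_{p^d}$ and $V = K \oplus K \oplus \FF_p^{n - 3d}$. For each alternating $\FF_p$-bilinear map
$Y \colon K \times K \to K$, put
\begin{equation*}
B_Y((x,y,e),(x',y',e')) = x y' - x' y + Y(x,x').
\end{equation*}
When $n = 3d$ these give semi-extraspecial groups of the kind studied in \cite{Ve} and counted in \cite{LM}.
Let $\lambda \neq 0$ and let $(x,y,e)$ be in the radical of $\lambda B_Y$. Pairing with the vectors $(0,y',0)$ gives $x = 0$, and
then pairing with the vectors $(x',0,0)$ gives $y = 0$. So $\lambda B_Y$ has rank $2d$ for every $Y$.
By lemma \ref{l-local}(b) with $r = 1$, all the groups $G_{B_Y}$ have the same word measures.
There are $p^{d^2(d-1)/2}$ choices of $Y$, and so at least $p^{d^2(d-1)/2 - n^2}$ isomorphism classes.
\par
(b) By \eqref{e-inversion}, the numbers $P_{G_B,w}(1)$ depend on $B$ only through the number of non-zero $\lambda$ for which
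$\lambda B$ has each given rank. There are at most $p^{d(m+1)} \leq p^{n^2}$ possibilities for these data, and
there are $p^{dm(m-1)/2}$ maps $B$. So some $1$-equivalence class contains at least $p^{dm(m-1)/2 - 2n^2}$
isomorphism classes.
\end{proof}

\section{Groups with a short faithful representation are determined by few equations}
\label{section-determined}

{\bf Definition.} Call a finite group $Q$ {\it $r$-faithful} if it has irreducible characters
$\chi_1, \dotsc, \chi_r$, not necessarily distinct, whose kernels intersect trivially.
Let $\Epi(H,Q)$ be the set of surjective homomorphisms from $H$ to $Q$, and let $e_k(H) = \abs{\Epi(F_k,H)}$.
For finite groups $G$ and $Q$, put
\begin{equation*}
c_{k,r}(G,Q) = \sum_{H \leq G} \abs{H}^{-r} e_k(H) \, \abs{\Epi(H,Q)} .
\end{equation*}
The following lemma is due to Gasch\"utz \cite{Ga2}. We recall its short proof.

\begin{lemma}
Let $H$ and $Q$ be finite groups, $\pi \in \Epi(H,Q)$ and $\theta \in \Epi(F_k,Q)$. Then the number of $\varphi \in \Epi(F_k,H)$ with
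$\pi \varphi = \theta$ is $e_k(H)/e_k(Q)$.
\label{l-Gaschutz}
\end{lemma}
\begin{proof}
Let $L \leq H$. The number of homomorphisms $\varphi \colon F_k \to L$ with $\pi \varphi = \theta$ is
$\abs{L \cap \ker \pi}^k$ if $\pi(L) = Q$, and is zero otherwise. This does not depend on $\theta$. By M\"obius inversion over
the subgroups of $H$, neither does the number in the lemma. Its sum over all $\theta$ is $e_k(H)$.
\end{proof}

\begin{theorem}
Two finite groups $G_0$ and $G_1$ are $r$-equivalent if and only if
$c_{k,r}(G_0,Q) = c_{k,r}(G_1,Q)$ for all $k \geq 1$ and all $r$-faithful groups $Q$.
In that case
\begin{equation}
\abs{\Epi(G_0,Q)} = \abs{\Epi(G_1,Q)} \text{\; for all $r$-faithful groups } Q .
\label{e-epi}
\end{equation}
\label{t-criterion}
\end{theorem}
\begin{proof}
Fix $k$. Let $N_G(w_1, \dotsc, w_r)$ be the number of homomorphisms $\varphi \colon F_k \to G$ that kill each $w_i$.
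We regard $N_G$ as a function on $(F_k)^r$. Let $\mathcal{X}$ be the set of characters of the irreducible complex representations
of $F_k$ with finite image. The indicator function of $\ker \varphi$ is the normalized regular character of
$\varphi(F_k)$, that is,
\begin{equation*}
\abs{\varphi(F_k)}^{-1} \sum_{\chi \in \mathcal{X} \colon \ker \varphi \subseteq \ker \chi} \chi(1) \chi .
\end{equation*}
Evaluating at $w_1, \dotsc, w_r$, multiplying and summing over $\varphi$, we obtain the finite sum
\begin{equation*}
N_G(w_1, \dotsc, w_r) = \sum_{\chi_1, \dotsc, \chi_r \in \mathcal{X}}
a_G \Bigl( \bigcap_{i} \ker \chi_i \Bigr) \prod_{i=1}^r \chi_i(1) \chi_i(w_i),
\text{\; where \;}
a_G(M) = \sum_{\varphi \colon \ker \varphi \subseteq M} \abs{\varphi(F_k)}^{-r} .
\end{equation*}
The functions $\prod_i \chi_i(w_i)$ are linearly independent, since any finite number of them are distinct irreducible
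characters of a single finite quotient of $(F_k)^r$. The subgroups $\bigcap_i \ker \chi_i$ are exactly the normal subgroups
$M$ for which $F_k/M$ is finite and $r$-faithful. So $N_{G_0} = N_{G_1}$ if and only if
$a_{G_0}(M) = a_{G_1}(M)$ for all such $M$.
\par
Let $Q = F_k/M$ and let $\theta \colon F_k \to Q$ be the quotient map. A homomorphism $\varphi$ with image $H$ satisfies
$\ker \varphi \subseteq M$ if and only if $\theta = \pi \varphi$ for some $\pi \in \Epi(H,Q)$, and this $\pi$ is unique.
So lemma \ref{l-Gaschutz} gives
\begin{equation*}
a_G(M) = c_{k,r}(G,Q)/e_k(Q).
\end{equation*}
If $Q$ cannot be generated by $k$ elements, then $c_{k,r}(G,Q) = 0$ for every $G$. This proves the first statement.
\par
As $k \to \infty$, the ratio $e_k(H)/\abs{G}^k$ tends to $0$ for each proper subgroup $H$ of $G$. The sum of these ratios
over all $H \leq G$ is $1$, so the ratio for $H = G$ tends to $1$. Hence
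\begin{equation*}
\lim_{k \to \infty} \abs{G}^{r-k} c_{k,r}(G,Q) = \abs{\Epi(G,Q)} .
\end{equation*}
Since $r$-equivalent groups have the same order, \eqref{e-epi} follows.
\end{proof}

\begin{proof}[Proof of theorem \ref{t-main}(b) and corollary \ref{c-threshold}]
Suppose $G_0$ is $r$-faithful and $G_1$ is $r$-equivalent to it. Taking $Q = G_0$ in \eqref{e-epi} gives a surjection
$G_1 \to G_0$. It is an isomorphism because the orders agree.
\par
Let $G$ be a non-trivial group of order at most $n$. Choose irreducible characters of $G$ one at a time, so that each
reduces the intersection of the kernels. The intersection becomes trivial after at most $\log_2 n$ steps. So
$\rho(n) \leq \log_2 n$. On the other hand, theorem \ref{t-main}(a) with $p = 2$ and $r = \rho(n)$ shows that
$2^{6\rho(n) + 9} > n$.
\end{proof}

Gasch\"utz \cite{Ga1} characterized the $1$-faithful groups. We need only the following easy case of his theorem.

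\begin{lemma}
If no two distinct minimal normal subgroups of a finite group $Q$ are $Q$-isomorphic, then $Q$ is $1$-faithful.
\label{l-socle}
\end{lemma}
\begin{proof}
Write the socle of $Q$ as a direct product $M_1 \times \dotsb \times M_s$ of minimal normal subgroups. Any minimal normal subgroup
projects isomorphically onto some $M_i$, so it equals $M_i$. Choose an irreducible character of the socle that is
non-trivial on each $M_i$, and an irreducible character of $Q$ lying over it. The kernel of the latter contains no
$M_i$, so it is trivial.
\end{proof}

\begin{corollary}
Let $G_0$ and $G_1$ be $1$-equivalent finite groups, and let $\Fit$ denote the Fitting subgroup.
\par
(a) If $G_0$ has a unique minimal normal subgroup, or is nilpotent with cyclic center, then $G_0 \simeq G_1$.
\par
(b) In all cases, $G_0/\Fit(G_0) \simeq G_1/\Fit(G_1)$.
\end{corollary}
\begin{proof}
Part (a) follows from lemma \ref{l-socle} and theorem \ref{t-main}(b).
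\par
For (b), let $Q$ be a quotient of $G_0$ of least order such that $Q/\Fit(Q) \simeq G_0/\Fit(G_0)$.
Suppose $Q$ has distinct minimal normal subgroups $M_1$ and $M_2$ that are $Q$-isomorphic.
Take a chief series of $Q$ that begins with $1 < M_1 < M_1 M_2$. Its first two factors have the same centralizer.
The Fitting subgroup is the intersection of the centralizers of the factors in a chief series. So
$\Fit(Q/M_1) = \Fit(Q)/M_1$, which contradicts the choice of $Q$.
Thus $Q$ is $1$-faithful by lemma \ref{l-socle}, and \eqref{e-epi} gives a surjection $G_1 \to Q$.
It maps $\Fit(G_1)$ into $\Fit(Q)$. So $G_0/\Fit(G_0)$ is a quotient of $G_1/\Fit(G_1)$, and (b) follows by symmetry.
\end{proof}

\section{Groups with trivial Frattini subgroup are not determined by a bounded number of equations}
\label{section-Frattini}

Let $C$ be an elementary abelian group and let $\ell$ be a prime not dividing $\abs{C}$.
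Put $X = \Hom(C, \FF_{\ell}^*)$, and write $\FF_{\ell}(\chi)$ for the one dimensional module given by a character $\chi$.
For a function $\delta$ from $X$ to the non-negative integers, let
\begin{equation*}
G_{\delta} = A_{\delta} \rtimes C, \text{\; where \;} A_{\delta} = \bigoplus_{\chi \in X} \FF_{\ell}(\chi)^{\delta(\chi)} .
\end{equation*}
This group is metabelian. Its maximal subgroups include the products $A' C$ and $A_{\delta} C'$, where $A'$ is a maximal
submodule of $A_{\delta}$ and $C'$ is a maximal subgroup of $C$. So its Frattini subgroup is trivial.
Since $A_{\delta}$ is a normal Sylow subgroup, an isomorphism $G_{\delta} \simeq G_{\delta'}$ gives an automorphism $\gamma$ of $X$ with
$\delta' \circ \gamma = \delta$.

\begin{lemma}
Let $\Gamma$ be a group with $k$ generators and $r$ relators. For $\psi \in \Hom(\Gamma, \FF_{\ell}^*)$, let $y(\psi)$ be the
number of $1$-cocycles $\Gamma \to \FF_{\ell}(\psi)$. Then $y$ takes at most $r + 1$ values, and
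\begin{equation*}
\abs{\Hom(\Gamma, G_{\delta})} = \sum_{\varphi \in \Hom(\Gamma, C)} \; \prod_{\chi \in X} y(\chi \varphi)^{\delta(\chi)} .
\end{equation*}
\label{l-cocycles}
\end{lemma}
\begin{proof}
The cocycles are the solutions of $r$ linear equations in $k$ unknowns, so $y(\psi)$ is one of $\ell^{k-r}, \dotsc, \ell^k$.
The lifts of $\varphi$ to $G_{\delta}$ correspond to the $1$-cocycles with values in $A_{\delta}$, and these can be chosen
independently in each summand.
\end{proof}

\begin{theorem}
For every $r \geq 1$ there are two non-isomorphic metabelian groups with trivial Frattini subgroup that are $r$-equivalent.
\label{t-Frattini}
\end{theorem}
\begin{proof}
The two groups will differ by a parity, in the manner of the graphs of Cai, F\"urer and Immerman \cite{CFI}.
Let $n = r + 2$ and $\ell = 3$. Let $X$ be the $\FF_2$-space, written additively, with basis
\begin{equation*}
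u, \qquad e_i \;\; (1 \leq i \leq n), \qquad a_{ij} \;\; (1 \leq i < j \leq n),
\end{equation*}
and let $C$ be its dual. Put $a_{ji} = a_{ij} + u$ for $i < j$, and $s = \sum_{i<j} a_{ij}$.
The symmetric group $S_n$ acts linearly on $X$ by permuting the indices and fixing $u$. Even permutations fix $s$, and odd ones
exchange $s$ and $s + u$. For $c \in \lbrace 0, 1 \rbrace$, define
\begin{equation*}
\delta_c(a_{ij}) = 1, \quad \delta_c(a_{ij} + e_i) = 2 \;\; (i \neq j), \qquad
\delta_c(s + cu) = 3, \qquad \delta_c(e_i) = 3 + i,
\end{equation*}
and let $\delta_c$ vanish elsewhere. The vectors listed are distinct, since $n \geq 3$.
\par
Suppose $\delta_1 \circ \gamma = \delta_0$ for an automorphism $\gamma$ of $X$. Then $\gamma$ fixes each $e_i$, permutes the vectors $a_{ij}$,
and permutes the vectors $a_{ij} + e_i$. So $\gamma$ preserves the first index of each $a_{ij}$.
The set of all $a_{ij}$ is stable under adding $u$, hence under adding $\gamma u$. Its image modulo $u$ is a linearly
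independent set of at least three vectors, and such a set is stable under no non-zero translation. So $\gamma u = u$.
If $\gamma a_{ij} = a_{ij'}$, it follows that $\gamma a_{ji} = a_{j'i}$, and so $j' = j$. Thus $\gamma$ is the identity, which is
impossible as $\delta_0 \neq \delta_1$. So $G_{\delta_0}$ and $G_{\delta_1}$ are not isomorphic.
\par
Now let $\Gamma$ be as in lemma \ref{l-cocycles}, and write $y_{\varphi}(\chi) = y(\chi \varphi)$. The difference
$\Delta = \abs{\Hom(\Gamma, G_{\delta_0})} - \abs{\Hom(\Gamma, G_{\delta_1})}$ equals
\begin{equation*}
\sum_{\varphi} R(\varphi) \prod_{i=1}^n y_{\varphi}(e_i)^{3+i}, \text{\; where \;}
R(\varphi) = \bigl( y_{\varphi}(s)^3 - y_{\varphi}(s+u)^3 \bigr) \prod_{i \neq j} y_{\varphi}(a_{ij}) \, y_{\varphi}(a_{ij} + e_i)^2 .
\end{equation*}
The group $S_n$ acts on $C$ and so permutes $\Hom(\Gamma, C)$. A permutation multiplies $R(\varphi)$ by its sign.
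Averaging over $S_n$ gives
\begin{equation*}
n! \, \Delta = \sum_{\varphi} R(\varphi) \det \bigl( y_{\varphi}(e_j)^{3+i} \bigr)_{1 \leq i,j \leq n} .
\end{equation*}
The $n$ numbers $y_{\varphi}(e_j)$ take at most $r + 1 < n$ values. So each determinant has two equal columns, and $\Delta = 0$.
\end{proof}

{\bf Example.} The same construction gives a small pair of groups with the same word measures.
Let $C$ have order $5$, let $\ell = 11$, and let $\chi \colon C \to \FF_{11}^*$ be non-trivial. Put
\begin{equation*}
G_0 = \bigl( \FF_{11}(\chi) \oplus \FF_{11}(\chi^2)^2 \bigr) \rtimes C, \qquad
G_1 = \bigl( \FF_{11}(\chi^2) \oplus \FF_{11}(\chi)^2 \bigr) \rtimes C .
\end{equation*}
These are Frobenius groups of order $5 \cdot 11^3 = 6655$. The character that occurs twice is the square of the other
one in $G_0$, and is its cube in $G_1$. So the groups are not isomorphic. Both have underlying set
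$\FF_{11} \times \FF_{11}^2 \times C$. We claim that each word induces the same measure on this set in the two groups.

\begin{proof}[Proof of claim]
Let $w \in F_k$. A uniformly random homomorphism from $F_k$ to either group consists of a uniformly random
$\varphi \in \Hom(F_k, C)$ and, given $\varphi$, an independent uniformly random cocycle in each of the three summands.
Evaluation at $w$ is a linear functional on the cocycles with values in $\FF_{11}(\psi)$. Say that $\psi$ is {\it active} if this
functional is non-zero. The corresponding coordinate of the value of $w$ is uniform if $\psi$ is active, and is zero otherwise.
\par
{\bf Case 1:} $\varphi(w) \neq 1$. For $\psi = \chi \varphi$ or $\chi^2 \varphi$, the coboundary $x \mapsto \psi(x) - 1$ is non-zero at $w$.
So both characters are active, and the value of $w$ is uniform on $\FF_{11} \times \FF_{11}^2 \times \lbrace \varphi(w) \rbrace$ in both groups.
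\par
{\bf Case 2:} $\varphi(w) = 1$. If both or neither of $\chi \varphi$ and $\chi^2 \varphi$ are active, then $\varphi$ contributes the same measure
in the two groups. Among the $\varphi$ with $\varphi(w) = 1$, let $n_1$ be the number for which only $\chi \varphi$ is active, and let $n_2$ be the number for which
only $\chi^2 \varphi$ is active. In $G_0$ these contribute $n_1$ copies of the uniform measure on $\FF_{11} \times 0$ and $n_2$ copies of the
uniform measure on $0 \times \FF_{11}^2$. In $G_1$ the roles of $n_1$ and $n_2$ are exchanged.
But $\varphi \mapsto \varphi^2$ permutes the homomorphisms with $\varphi(w) = 1$ and replaces $\chi \varphi$ by $\chi^2 \varphi$. So the two characters
are active equally often, and $n_1 = n_2$.
\end{proof}

\end{document}
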